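\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}

\begin{document}
\title{Reduced critical loci with isolated singularities}
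\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical locus $\Crit(f)$ of a holomorphic function $f$ on a
complex manifold is the complex analytic space defined by the partial
derivatives of $f$. It is not known which reduced singularities arise
in this way.

We settle this for isolated surface singularities: none of them arise.
A reduced critical locus of pure dimension two with isolated
singularities is smooth. So a normal surface which is an intersection
of two complex Lagrangians, or a moduli space of stable sheaves on a
Calabi--Yau 3-fold, is smooth.

In dimension three we settle the homogeneous case. If the partial
derivatives of a form generate the homogeneous ideal of a smooth
projective surface, then the surface is a plane or the Veronese
surface.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}

Let $f$ be a holomorphic function on an open set in $\C^n$, with
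Jacobian ideal $J=(\pd f/\pd z_1,\ldots,\pd f/\pd z_n)$. The {\it
critical locus\/} $\Crit(f)$ is the complex analytic space defined by
$J$. These spaces are locally isomorphic to critical loci:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] intersections of two complex Lagrangian submanifolds, by
the theory of generating functions;
\item[(b)] moduli spaces of simple coherent sheaves on a projective
Calabi--Yau 3-fold, by Joyce and Song \cite[Th.~5.4]{JoSo};
\item[(c)] classical truncations of $-1$-shifted symplectic derived
$\C$-schemes, by Brav, Bussi and Joyce \cite{BBJ}.
\end{itemize}

Any hypersurface germ $g=0$ is the support of $\Crit(g^2)$. However,
singular critical loci usually carry nilpotents, and reduced examples
are hard to find.

\begin{prob} Which reduced singularities are critical loci?
Equivalently, which radical ideals are Jacobian ideals?
\label{prob1}
\end{prob}

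Versions of this question have been studied for some time. Aluffi
\cite{Aluf} asks which schemes are singular schemes of hypersurfaces,
and finds global obstructions from characteristic classes. Behrend
\cite{Behr} observes that a singular reduced local complete
intersection is never a critical locus. Faber \cite{Fabe} studies
hypersurfaces with reduced singular scheme in order to characterize
normal crossing divisors. Pandharipande and Thomas \cite{PaTh} show
that a symmetric obstruction theory is not enough to make a scheme
locally a critical locus. As far as we know, it has not been decided
whether a singular normal surface can be a critical locus.

We prove two results. Theorem \ref{thmA} says that {\it no reduced
isolated singularity of pure dimension two is a critical locus}. It
needs no assumption on embedding dimension, depth or homogeneity. In
dimension three there is an example, the cone over the Veronese surface
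in $\bP^5$. Theorem \ref{thmC} says that {\it among critical loci of
homogeneous polynomials it is the only one}. We do not solve Problem
\ref{prob1} in general, and \S\ref{s23} says what is left open.

The first proof uses the class of $f$ modulo $J^2$, which is the
d-critical structure of Joyce \cite[\S2.1--\S2.2]{Joyc}. This class is
zero at smooth points of $\Crit(f)$ and nonzero at singular points. We
show by Koszul duality that on a reduced surface it cannot be supported
at one point. Koszul duality has been applied to critical loci of
dimension one by van Straten and Warmt \cite{vSWa}, and the link between
Koszul homology and $J/J^2$ is as in Simis and Vasconcelos \cite{SiVa}.

For the second proof, Hodge theory determines $m-1$ consecutive values
of the Hilbert polynomial of the surface, where $m=\deg f$. This follows
the method used by Dimca and Saito \cite{DiSa} for nodal hypersurfaces.
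The values satisfy a linear recurrence with exactly $m-1$ terms. This
gives a relation between the Chern numbers which no surface with ample
canonical bundle satisfies.

\medskip

\noindent{\bf Conventions.} We work over $\C$, and identify schemes of
finite type with their analytifications. Function germs are taken at
$0$ and vanish there. A space has {\it pure dimension\/} $d$ if all
irreducible components of its reduction have dimension $d$. `Smooth'
includes `reduced'.

\section{The main results}
\label{s2}

Here we state our results and give examples. Those in \S\ref{s21} are
proved in \S\ref{s3}, and those in \S\ref{s22} are proved in
\S\ref{s4}--\S\ref{s5}.

\subsection{Critical loci of dimension two}
\label{s21}

\begin{thm} Let $f$ be a holomorphic germ on $(\C^n,0)$ and
$X=\Crit(f)$. Suppose that $X$ is reduced of pure dimension two, and
that $X\setminus\{0\}$ is smooth. Then $X$ is smooth.
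\label{thmA}
\end{thm}

This follows from a lower bound on the size of the embedded point.

\begin{thm} Let $f$ be a nonzero holomorphic germ on $(\C^n,0)$
vanishing to order $m\ge 3$. Suppose that $X=\Crit(f)$ has pure
dimension two and $X\setminus\{0\}$ is smooth. Then the nilradical of
$\cO_{X,0}$ has length at least
\begin{equation*}
\frac{1}{n+2}\binom{n+m-3}{n}.
\end{equation*}
In particular, $X$ is not reduced.
\label{thmB}
\end{thm}

\begin{ex} None of the hypotheses in Theorem \ref{thmA} can be dropped.
Write $q=z_1^2+z_2^2+z_3^2$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $\Crit(q^2)\subset\C^3$ is a quadric cone with an embedded
point of length one.
\item[(ii)] $\Crit(z_4q)\subset\C^4$ is the reduced union of a quadric
cone and a line. Its singularity is isolated, but it is not of pure
dimension.
\item[(iii)] $\Crit(z_1z_2z_3z_4)\subset\C^4$ is the reduced union of
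six planes, and is singular along the coordinate axes.
\item[(iv)] $\Crit(z_1z_2z_3)\subset\C^3$ is a reduced singular curve.
\item[(v)] Let $f$ be the determinant of a symmetric $3\times 3$ matrix
of variables. Then $J$ is generated by the $2\times 2$ minors, so
$\Crit(f)$ is the cone over the Veronese surface. This is the normal
3-fold $\C^3/\{\pm1\}$.
\end{itemize}
\label{ex1}
\end{ex}

For weighted homogeneous singularities, such as quotients of $\C^2$ by
finite groups and cones over smooth curves, adding a smooth factor does
not help.

\begin{cor} Let $Y$ be a singular reduced germ of pure dimension two
with an isolated singularity, which is weighted homogeneous with
positive weights. Then $Y\times(\C^r,0)$ is not a critical locus for
any $r\ge 0$.
\label{cor1}
\end{cor}

Since a normal surface has isolated singularities, we deduce:

\begin{cor} Let $X$ be one of the spaces {\rm(a)--(c)} in\/
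{\rm\S\ref{s1}}. Then $X$ is smooth at every point where it is normal
of dimension two. Whatever its dimension, $X$ has no germ
$Y\times(\C^r,0)$ as in Corollary\/ {\rm\ref{cor1}}.
\label{cor2}
\end{cor}

\subsection{Critical loci of homogeneous polynomials}
\label{s22}

By the {\it homogeneous ideal\/} of $E\subset\bP^{n-1}$ we mean the
ideal generated by all forms vanishing on $E$. We do not assume that
$E$ is connected.

\begin{thm} Let $f\in\C[z_1,\ldots,z_n]$ be homogeneous, and suppose
that its Jacobian ideal is the homogeneous ideal of a smooth
$E\subset\bP^{n-1}$ of pure dimension one or two. Then either $E$ is a
linear subspace, or $n=6$ and $E$ is the Veronese surface. In the
second case, $f$ is the determinant of Example\/ {\rm\ref{ex1}(v)} in
suitable linear coordinates.
\label{thmC}
\end{thm}

The main step is the next proposition, which holds in every dimension.
Given $m,n$, define integers $h(k)$ for $k\in\Z$ by
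\begin{equation}
\sum_{k\in\Z}h(k)t^k=(1+t+\cdots+t^{m-2})^n.
\label{eq21}
\end{equation}

\begin{prop} Let $f\in\C[z_1,\ldots,z_n]$ be homogeneous of degree
$m\ge 3$. Suppose that its Jacobian ideal is the homogeneous ideal of a
smooth $E\subset\bP^{n-1}$ of pure codimension $c$, where
$2\le c\le n-2$. Put $a=\frac12cm-n$, and let $H$ be the hyperplane
class on $E$. Then:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] $K_E$ is numerically equivalent to $aH$.
\item[{\bf(b)}] For all integers $k$ with $a<k<a+m$ we have
\begin{equation*}
\chi\bigl(\cO_E(k)\bigr)=\dim H^0\bigl(\cO_E(k)\bigr)=h(k).
\end{equation*}
\end{itemize}
\label{prop1}
\end{prop}

Part (a) is a standard consequence of the nondegeneracy of the Hessian,
compare \cite{Aluf}.

\subsection{What remains open}
\label{s23}

The Veronese surface is the first of the four Severi varieties
\cite{Zak}. The homogeneous ideal of each of them is generated by the
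partial derivatives of its secant cubic. Their cones are normal
critical loci with isolated singularities, of dimensions $3,5,9$ and
$17$.

\begin{quest} Are these four cones the only singular reduced critical
loci of pure dimension at least two with an isolated singularity?
\label{q1}
\end{quest}

Theorems \ref{thmA} and \ref{thmC} answer this in dimension two, and in
dimension three for homogeneous $f$. We have no proof in the other
cases. We also do not claim that normal critical loci of higher
dimension are smooth in codimension two. This does not follow from
Theorem \ref{thmA} by slicing, as restricting $f$ to a slice may create
an embedded point in its critical locus.

\section{Critical loci of dimension two}
\label{s3}

Write $S=\C\{z_1,\ldots,z_n\}$, with maximal ideal $\m$, and $H^i_\m$
for local cohomology. Thus $H^0_\m(M)$ is the largest submodule of
finite length in a finitely generated $S$-module $M$.

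\subsection{A lemma on Koszul homology}
\label{s31}

\begin{lem} Let $J=(g_1,\ldots,g_n)\subset S$ define a germ $X$ of pure
dimension two with $X\setminus\{0\}$ smooth. Put $R=S/J$ and
$\ell=\len H^0_\m(R)$. Then
\begin{equation*}
\len H^0_\m(S/J^2)\le(n+2)\ell.
\end{equation*}
\label{lem1}
\end{lem}

\begin{proof} Let $K_\bullet$ be the Koszul complex of
$g_1,\ldots,g_n$, with homology modules $H_q$. There is a spectral
sequence
\begin{equation}
E_2^{p,q}=\Ext^p_S(H_q,S)\Longrightarrow
H^{p+q}\bigl(\Hom_S(K_\bullet,S)\bigr),
\label{eq31}
\end{equation}
and its limit in total degree $n$ is $R$.

As $H_q$ is killed by $J$, which has height $n-2$, and $S$ is regular of
dimension $n$, we have $E_2^{p,q}=0$ unless $n-2\le p\le n$. The
differential $d_r$ raises $p$ by $r\ge2$. Hence no nonzero differential
enters or leaves the column $p=n-1$, and
$E_\infty^{n-1,1}=\Ext^{n-1}_S(H_1,S)$.

Near a point of $X\setminus\{0\}$, an invertible matrix of functions
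transforms $(g_1,\ldots,g_n)$ into $(y_1,\ldots,y_{n-2},0,0)$, where the
$y_i$ are part of a coordinate system. So on $X\setminus\{0\}$ the
Koszul homology sheaves are locally free $\cO_X$-modules, and the
natural map from the first of them to $\cO_X^n$ is injective. It
follows that $E_2^{p,q}$ has finite length for $p>n-2$, and that
$H_1\to R^n$ has kernel of finite length.

The filtration on $R$ given by \eqref{eq31} contains a submodule which
is an extension of $E_\infty^{n-1,1}$ by $E_\infty^{n,0}$. This has
finite length, so it lies in $H^0_\m(R)$. By local duality,
\begin{equation}
\len H^1_\m(H_1)=\len\Ext^{n-1}_S(H_1,S)\le\ell.
\label{eq32}
\end{equation}

Let $N$ be the image of $H_1$ in $R^n$. It consists of the reductions
modulo $J$ of the relations between the $g_i$, so we have an exact
sequence
\begin{equation*}
0\longrightarrow N\longrightarrow R^n\longrightarrow J/J^2
\longrightarrow 0.
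\end{equation*}
Also $H^1_\m(N)\cong H^1_\m(H_1)$, as $H_1\to N$ is surjective with
kernel of finite length. The exact sequence
$H^0_\m(R^n)\to H^0_\m(J/J^2)\to H^1_\m(N)$ and \eqref{eq32} now give
$\len H^0_\m(J/J^2)\le n\ell+\ell$. The lemma follows from
$0\to J/J^2\to S/J^2\to R\to 0$.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
\label{s32}

Let $f,X,m$ be as in Theorem \ref{thmB}, and let $J$ be the Jacobian
ideal. As $X$ has positive dimension and is reduced away from $0$, the
nilradical of $R=S/J$ is $H^0_\m(R)$. Let $\ell$ be its length.

The function $f$ is locally constant on the reduction of $X$, so it
vanishes there. Thus $f$ and $\dd f$ both vanish along the submanifold
$X\setminus\{0\}$, whose ideal sheaf is generated by $J$. Hence $f$
lies in $J^2$ away from $0$, and so its class in $S/J^2$ lies in
$H^0_\m(S/J^2)$.

If $u$ is a nonzero polynomial of degree at most $m-3$, then $uf$
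vanishes to order at most $2m-3$. Since $J^2\subseteq\m^{2m-2}$, we have
$uf\notin J^2$. So $u\mapsto uf$ embeds the space of polynomials of
degree at most $m-3$ in $H^0_\m(S/J^2)$, and Lemma \ref{lem1} gives
\begin{equation*}
\binom{n+m-3}{n}\le\len H^0_\m(S/J^2)\le(n+2)\ell.
\end{equation*}
This proves Theorem \ref{thmB}.

Now let $f$ be as in Theorem \ref{thmA}. By the splitting lemma, in
suitable coordinates $f=f'(z_1,\ldots,z_e)+z_{e+1}^2+\cdots+z_n^2$ with
$f'\in\m^3$, and then $X\cong\Crit(f')\subseteq\C^e$. As $X$ is reduced,
Theorem \ref{thmB} forces $f'=0$. So $X\cong(\C^e,0)$ is smooth, proving
Theorem \ref{thmA}.

\subsection{Proof of Corollary \ref{cor1}}
\label{s33}

Choose an embedding $Y\subset(\C^e,0)$ of minimal dimension whose ideal
$I$ is homogeneous for positive weights $w_1,\ldots,w_e$. Use
coordinates $z_i$ on $\C^e$ and $t_j$ on $\C^r$. Suppose that
$Y\times(\C^r,0)\cong\Crit(f)$. By the splitting lemma we may assume
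that $f$ has zero Hessian, so that it is a function of $e+r$ variables.
Minimal embeddings of a germ are unique up to isomorphism, so we may
assume that the Jacobian ideal of $f$ is $I\cdot\C\{z,t\}$.

Put $f_0=f\vert_{t=0}$ and $g_j=(\pd f/\pd t_j)\vert_{t=0}$. Setting
$t=0$ gives
\begin{equation}
I=(\pd f_0/\pd z_1,\ldots,\pd f_0/\pd z_e,\,g_1,\ldots,g_r).
\label{eq33}
\end{equation}
As $\pd/\pd t_j$ preserves $I\cdot\C\{z,t\}$, we have
$\pd g_j/\pd z_i\in I$ for all $i,j$. We now use Euler's formula, as in
Eisenbud and Mazur \cite{EiMa}. If $g$ is the component of $g_j$ of
weight $w>0$, then $\pd g/\pd z_i\in I$, so that
$wg=\sum_iw_iz_i\,\pd g/\pd z_i\in\m I$. Since $g_j(0)=0$ and ideals
are $\m$-adically closed, $g_j\in\m I$. By \eqref{eq33} and Nakayama's
Lemma, $Y=\Crit(f_0)$. This contradicts Theorem \ref{thmA}.

\section{Hilbert functions of Jacobian rings}
\label{s4}

This section proves Proposition \ref{prop1}. Write
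$S=\C[z_1,\ldots,z_n]$ and $\bP=\bP^{n-1}$, let $J\subset S$ be the
Jacobian ideal, and let $V\subset\bP$ be the hypersurface $f=0$. It is
reduced, as $c\ge 2$.

\subsection{Proof of Proposition \ref{prop1}(a)}
\label{s41}

Let $g$ be a local equation for $V$. Then $g$ and its partial
derivatives generate the ideal sheaf $\cI_E$. As $E$ is smooth, this
implies that $g\in\cI_E^2$, and that the partial derivatives of $g$
generate $\cI_E/\cI_E^2$. So the Hessian of $f$ is a nondegenerate
quadratic form on the normal bundle $N_E$ with values in $\cO_E(m)$.
Therefore $2c_1(N_E)=cmH$, and part (a) follows by adjunction.

By the Morse--Bott Lemma, near each point of $E$ there are also analytic
coordinates in which
\begin{equation}
g=y_1^2+\cdots+y_c^2.
\label{eq41}
\end{equation}

\subsection{Background material on Hodge ideals}
\label{s42}

The Milnor fibre $W=f^{-1}(1)\subset\C^n$ is a cyclic \'etale cover of
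$\bP\setminus V$ of degree $m$. The direct image of $\cO_W$ on $\bP$
underlies a mixed Hodge module, and splits into filtered
$\mathcal D$-modules $(\cM_b,F)$ for $b=1,\ldots,m$. Put $\beta=b/m$.
Then $\cM_b$ is the union of the subsheaves
\begin{equation*}
P_j=\cO_\bP(b+jm)\cdot f^{-\beta-j},\qquad j\ge 0,
\end{equation*}
and we set $P_j=0$ for $j<0$. The Hodge filtration is
$F_j=I_j(\beta V)\cdot P_j$, where $I_j(\beta V)\subseteq\cO_\bP$ are
the {\it Hodge ideals\/} of Musta\c{t}\u{a} and Popa \cite{MuPo1}. We
place the de Rham complex $\DR(\cM_b)$ in degrees $1-n,\ldots,0$. We
need three facts.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] (Musta\c{t}\u{a} and Popa \cite{MuPo2}.) The ideals
$I_0(\beta V),\ldots,I_j(\beta V)$ are all trivial at $x\in V$ if and
only if $j+\beta$ is at most the minimal exponent of $V$ at $x$. The
minimal exponent is $\infty$ at smooth points, and $c/2$ at points of
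the form \eqref{eq41}.
\item[(ii)] (Saito \cite{Sait}.) As $\bP$ is projective,
$\bH^i(\gr^F\DR(\cM_b))\cong\gr^F\bH^i(\DR(\cM_b))$. Here
$\bH^i(\DR(\cM_b))$ is the eigenspace $H^{n-1+i}(W,\C)_\lambda$ of the
monodromy, where $\lambda=\exp(\pm2\pi\sqrt{-1}\,\beta)$. The sign
depends on conventions and will not matter.
\item[(iii)] If $\lambda\ne(-1)^c$ then the reduced cohomology
$\tilde H^j(W,\C)_\lambda$ is zero for $j\ne n-1$.
\end{itemize}
For (iii), note that by \eqref{eq41} the Milnor fibre of $f$ at a
nonzero point of $f^{-1}(0)$ is either contractible, or a homotopy
$(c-1)$-sphere with monodromy $(-1)^c$. So the $\lambda$-part of the
perverse sheaf of vanishing cycles of $f$ is supported at $0$, and has
cohomology in one degree only.

\subsection{Proof of Proposition \ref{prop1}(b)}
\label{s43}

Fix an integer $k$ with $a<k<a+m$. Write $k+n=b+pm$ with $p\in\Z$ and
$1\le b\le m$, and put $\beta=b/m$. Then
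\begin{equation}
c/2<p+\beta<c/2+1.
\label{eq42}
\end{equation}
As $2\le c\le n-2$, this gives $1\le p\le n-3$. It also gives
$\lambda\ne(-1)^c$.

Let $\cC_P$ be the graded piece of $\DR(\cM_b)$ for the filtration $P$
whose terms are
\begin{equation*}
\cC_P^{-i}=\Omega_\bP^{n-1-i}\otimes P_{p-i}/P_{p-i-1},\qquad
0\le i\le p,
\end{equation*}
and define $\cC_F$ in the same way using $F$. By (ii) and (iii),
\begin{equation}
\bH^i(\cC_F)=0\quad\text{for all $i\ne 0$.}
\label{eq43}
\end{equation}
Here $H^0(W,\C)$ does not contribute, as $\cC_F$ is zero in degrees
$\le 1-n$.

By (i) and \eqref{eq42} we have $F_j=P_j$ for $j<p$, and
$I_p(\beta V)\subseteq\cI_E$. On the other hand, $F_p$ contains the
local generator $g^{1-\beta-p}$ of $F_{p-1}$ and its first derivatives.
So $I_p(\beta V)$ contains $g$ and its first derivatives, and therefore
equals $\cI_E$. Since $\Omega_\bP^{n-1}\otimes P_p\cong\cO_\bP(k)$, we
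get an exact sequence of complexes
\begin{equation}
0\longrightarrow\cC_F\longrightarrow\cC_P\longrightarrow\cO_E(k)
\longrightarrow 0,
\label{eq44}
\end{equation}
with $\cO_E(k)$ in degree zero.

Let $K_\bullet$ be the graded Koszul complex of the partial derivatives
of $f$, so that $K_i=\Lambda^i\C^n\otimes S(-i(m-1))$. The next lemma is
the computation of Griffiths \cite{Grif}, which does not need $V$ to be
smooth.

\begin{lem} For all $i\in\Z$ we have
$\bH^{-i}(\cC_P)\cong H_i(K_\bullet)_k$.
\label{lem2}
\end{lem}

\begin{proof} Let $A^r_w$ be the polynomial $r$-forms on $\C^n$ of
weight $w$, where $z_j$ and $\dd z_j$ have weight one. Let $\iota$ be
contraction with the Euler vector field, and $Z^r_w\subseteq A^r_w$ its
kernel. For $w>0$ we have $Z^r_w=\iota(A^{r+1}_w)=
H^0(\Omega^r_\bP(w))$, and $\Omega^r_\bP(w)$ has no higher cohomology by
Bott's formula.

Put $w_i=k+n-im$. Then $(K_\bullet)_k$ is the complex with terms
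$A^{n-i}_{w_i}$ and differential $\dd f\wedge{}$, and these terms are
zero for $i>p$. The sheaves $\cC_P^{-i}$ have no higher cohomology, and
\begin{equation*}
H^0(\cC_P^{-i})=Z^{n-1-i}_{w_i}\big/f\cdot Z^{n-1-i}_{w_i-m}.
\end{equation*}
This also holds for $i=p$, as then $w_i-m\le0$ and $n-1-i>0$, so the
denominator is zero. For $\eta\in A^r_w$, the identities
$\dd\iota\eta+\iota\dd\eta=w\eta$ and
\begin{equation}
\dd f\wedge\iota\eta+\iota(\dd f\wedge\eta)=mf\eta
\label{eq45}
\end{equation}
give
\begin{equation*}
\dd\bigl(f^{-w/m}\iota\eta\bigr)=f^{-w/m-1}
\bigl(\tfrac wm\,\iota(\dd f\wedge\eta)-f\,\iota\dd\eta\bigr).
\end{equation*}
Hence, after rescaling by a nonzero constant in each degree, $\iota$ is
a surjective morphism of complexes from $(K_\bullet)_k$ to the global
sections of $\cC_P$. Its kernel consists of those $\eta$ for which $f$
divides $\iota\eta$. By \eqref{eq45}, $\eta\mapsto\iota\eta/(mf)$ is a
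contracting homotopy of this kernel.
\end{proof}

Combining \eqref{eq43}, \eqref{eq44} and Lemma \ref{lem2}, we see that
$H_i(K_\bullet)_k=0$ for $i>0$, and that the restriction map
$(S/J)_k\to H^0(\cO_E(k))$ is surjective. It is injective as $J$ is the
homogeneous ideal of $E$. Therefore
\begin{equation*}
\dim H^0(\cO_E(k))=\sum_i(-1)^i\dim(K_i)_k,
\end{equation*}
which is the coefficient $h(k)$ of $t^k$ in $(1-t^{m-1})^n/(1-t)^n$.
Finally, $kH-K_E$ is ample by part (a), so $\cO_E(k)$ has no higher
cohomology by Kodaira vanishing. This proves Proposition \ref{prop1}.

\section{Proof of Theorem \ref{thmC}}
\label{s5}

If $E$ is a curve, then the cone over it is smooth by Theorem
\ref{thmA}, so $E$ is a line. If $f=0$ or $m=\deg f\le 2$ then $E$ is
linear. So suppose that $E$ is a surface, $f\ne0$ and $m\ge 3$, and put
$c=n-3\ge1$. If $c=1$ then $J=(g)$ for a form $g$ of degree $m-1$ with
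$g^2$ dividing $f$, which is impossible. Thus $c\ge 2$, and Proposition
\ref{prop1} applies, with
\begin{equation}
2a=c(m-2)-6,\qquad n(m-2)=2a+3m.
\label{eq51}
\end{equation}

\subsection{A relation between the Chern numbers of $E$}
\label{s51}

Put $\chi=\chi(\cO_E)$, $\delta=H^2>0$ and $\theta=24\chi/\delta$. By
Riemann--Roch, the Hilbert polynomial of $E$ is
\begin{equation*}
Q(x)=\chi+\tfrac12\delta x(x-a).
\end{equation*}
By Kodaira vanishing and Proposition \ref{prop1}, for integers $k$ we
have
\begin{align}
\dim(S/J)_k&\le Q(k)&&\text{if $k>a$,}
\label{eq52}\\
h(k)&=Q(k)&&\text{if $a<k<a+m$.}
\label{eq53}
\end{align}
By Noether's formula, $c_2(E)=12\chi-a^2\delta=
\frac12\delta(\theta-2a^2)$. If $a>0$ then $K_E$ is ample, and the
Miyaoka--Yau inequality $K_E^2\le3c_2(E)$, as in \cite[Ch.~VII]{BHPV},
gives $c_2(E)>0$. So
\begin{equation}
\theta>2a^2\quad\text{if $a>0$.}
\label{eq54}
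\end{equation}

Let $\phi=1+t+\cdots+t^{m-2}$. Comparing coefficients of $t^k$ in
$\phi\cdot t(\phi^n)'=nt\phi'\cdot\phi^n$ and using \eqref{eq21} gives
\begin{equation}
\sum_{i=0}^{m-2}\bigl(k-(n+1)i\bigr)h(k-i)=0\quad
\text{for all $k\in\Z$.}
\label{eq55}
\end{equation}
Take $k=a+m-1+\epsilon$, where $\epsilon=0$ if $a\in\Z$, and $\epsilon$
is either of $\pm\frac12$ if $a\notin\Z$. Then all the $k-i$ in
\eqref{eq55} lie strictly between $a$ and $a+m$, so we may replace $h$
by $Q$.

Write $i=\frac12(m-2)+u$. As $i$ runs from $0$ to $m-2$, the averages of
$u$ and $u^3$ are zero, and the average of $u^2$ is $v=m(m-2)/12$. Put
$x=a+\frac12m+\epsilon$. By \eqref{eq51} we have
\begin{align*}
k-(n+1)i&=-(m-\epsilon)-(n+1)u,\\
Q(k-i)&=Q(x)-uQ'(x)+\tfrac12\delta u^2.
\end{align*}
So \eqref{eq55} becomes
$(m-\epsilon)\bigl(Q(x)+\frac12\delta v\bigr)=(n+1)v\,Q'(x)$, where
$(n+1)v=m(a+2m-1)/6$ by \eqref{eq51}. Multiplying by $24/\delta$ yields
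\begin{equation}
\begin{split}
(m-\epsilon)\bigl[\theta+3(2a+m+2\epsilon)(m+2\epsilon)&+m(m-2)\bigr]\\
&=2m(a+2m-1)(a+m+2\epsilon).
\end{split}
\label{eq56}
\end{equation}

\subsection{The case $a\in\Z$}
\label{s52}

With $\epsilon=0$, equation \eqref{eq56} simplifies to
$\theta=2a^2-2a$, that is,
\begin{equation}
12\chi=a(a-1)\delta.
\label{eq57}
\end{equation}
So $a\le0$ by \eqref{eq54}, and $a\ge-2$ by \eqref{eq51}. We rule out
each value in turn, using \eqref{eq51} to list the pairs $(n,m)$.

Suppose $a=0$. Then $(n,m)$ is $(5,5)$, $(6,4)$ or $(9,3)$. By
\eqref{eq57} we have $Q(k)=\frac12\delta k^2$, and \eqref{eq53} for
$k=1,2$ gives $\delta=2n$ and $h(2)=4n$. This fails in the first two
cases, where $h(2)=15$ and $21$. In the third case $J$ is generated by
nine quadrics, so $\dim(S/J)_3\ge165-81=84$. As $Q(3)=81$, this
contradicts \eqref{eq52}.

Suppose $a=-1$. Then $(n,m)$ is $(5,4)$ or $(7,3)$. Equation
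\eqref{eq53} for $k=0$ gives $\chi=1$, so $\delta=6$ by \eqref{eq57}. In
the first case $h(1)=5$ and $Q(1)=7$, contradicting \eqref{eq53}. In the
second, $\dim(S/J)_2\ge28-7=21$ and $Q(2)=19$, contradicting
\eqref{eq52}.

Suppose $a=-2$. Then $(n,m)=(5,3)$, and in the same way $\chi=1$ and
$\delta=2$. Now $\dim(S/J)_1=5$ and $Q(1)=4$, contradicting
\eqref{eq52}.

\subsection{The case $a\notin\Z$}
\label{s53}

Here $c$ and $m$ are odd, so $c\ge3$. Equation \eqref{eq56} with
$\epsilon=-\frac12$ and $\epsilon=\frac12$ gives
\begin{align}
(2m+1)\theta&=4ma^2-2(m-3)a+3(2m-1),
\label{eq58}\\
(2m-1)\theta&=4ma^2-6(m-1)a-3(2m-1).
\label{eq59}
\end{align}
Subtracting these, and substituting the result in \eqref{eq58}, we get
\begin{gather}
\theta=2ma+3(2m-1),
\label{eq510}\\
2ma^2=(2m^2+2m-3)a+3m(2m-1).
\label{eq511}
\end{gather}

Suppose $a>0$. Then \eqref{eq511} implies that $a>m\ge3$, so by
\eqref{eq58}
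\begin{align*}
(2m+1)(\theta-2a^2)&=-2a^2-2(m-3)a+6m-3\\
&\le-18-6(m-3)+6m-3=-3.
\end{align*}
This contradicts \eqref{eq54}. So $a<0$, and \eqref{eq51} forces $m=3$.
The roots of \eqref{eq511} are then $5$ and $-\frac32$. Hence
$a=-\frac32$, $c=3$ and $n=6$.

Proposition \ref{prop1}(b) with $k=0$ shows that $E$ is connected and
$\chi=1$. By \eqref{eq510} we have $\theta=6$, so $\delta=4$. Thus
$-K_E$ is ample and $K_E^2=a^2\delta=9$, which implies that
$E\cong\bP^2$, with $\cO_E(1)\cong\cO_{\bP^2}(2)$. As $J$ contains no
linear forms, $E$ spans $\bP^5$, and is the Veronese surface.

The restriction of the cubic $f$ to a line through two points of $E$
has two double zeroes, so it is zero. Therefore $f$ vanishes on the
secant variety of $E$, which is the cubic hypersurface of singular
symmetric $3\times3$ matrices. So $f$ is a nonzero multiple of the
determinant, and rescaling the coordinates completes the proof of
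Theorem \ref{thmC}.

\end{document}
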